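\documentclass[pra,aps,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Spin-incoherent Luttinger liquid of one-dimensional spin-$F$ Tonks-Girardeau Bose gas: Exact large $N$ properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a spin-incoherent Luttinger liquid (SILL) all spin configurations are equally populated while the spatial motion stays in its ground state. We solve the large $N$ limit of the harmonically trapped Tonks-Girardeau Bose gas in this regime, for any integer spin and any magnetization per atom below saturation. Each spin-resolved momentum distribution converges to an explicit function built from the sine kernel. The relative error is $O(N^{-2/3+\epsilon})$ for all momenta at once, from the peak to the $1/p^4$ tail, and the exponent $2/3$ is optimal. At zero magnetization all peaks grow as $N^{1/2}$, and the difference between two components is $N^{-1/2}$ times an explicit profile. The density matrices nevertheless remain distinct. For spin $1$, the ratio of the spin-plus to the spin-$0$ density matrix at two fixed points tends to $\exp[-3(x-y)^2/(2\pi^2x_{ho}^2)]$. At separations comparable to the cloud size we obtain the decay rate, the power law and the amplitude, which all depend on the component, and a threshold beyond which the correlation is at most $e^{-cN^2}$. All of these results are proved analytically.
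\end{abstract}
\maketitle

\section{Introduction}

One-dimensional bosons with infinite contact repulsion form the Tonks-Girardeau (TG) gas \cite{Girardeau}, whose wave functions are known exactly even in a trap. If the atoms carry spin, all spin configurations have the same energy in this limit \cite{Deuretzbacher}. Averaging over them gives a spin-incoherent Luttinger liquid (SILL) \cite{Fiete}. Its density matrix decays exponentially with an anomalous power-law prefactor \cite{BL,CZ}, because all particles between the two points must have the same spin \cite{FB}. For uniform gases of either statistics there are Fredholm determinant representations and long-distance asymptotics \cite{IP,Patu2019,Patu2024}.

The trapped spin-$1$ Bose gas at zero magnetization was studied by Jen and Yip \cite{JY2016,JY2017}. In Ref.~\cite{JY2017} they computed the spin-resolved momentum distributions for up to $N=16$ atoms, fitted the spin-plus and spin-$0$ peaks by $N^{0.49}$ and $N^{0.66}$, and derived the coefficients of the $1/p^4$ tails. From the behavior of the spin function overlaps they argued that the components approach each other at large $N$. Larger systems became accessible through a mapping to anyons \cite{YangPu,JY2018} and through the determinant formulas of P\^a\c{t}u \cite{Patu2024}. These methods evaluate the trapped problem at a given $N$. Large $N$ asymptotics in a trap are known for spinless bosons \cite{Forrester,Krasovsky} and anyons \cite{Marmorini}, but for the trapped SILL we know of no such result beyond the coefficient of the tail.

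Here we determine the large $N$ behavior for every integer spin $F$ and every unsaturated magnetization. We prove that the local-density approximation (LDA) gives the whole momentum distribution, and we find the exact order of its error [Eqs.~(\ref{main}) and (\ref{sharp})]. We prove the convergence of the spin components proposed in Ref.~\cite{JY2017} and compute their leading difference [Eq.~(\ref{diff})]. We also show that the ratio of their density matrices does not tend to one [Eqs.~(\ref{ratio}) and (\ref{macro})]. This effect comes from the fixed magnetization and is absent in the grand-canonical treatments of the uniform gas.

Section II introduces the wave functions and the spin function overlaps. Section III treats the density matrices, Sec.~IV treats the momentum distributions, and Sec.~V concludes. Three appendices prove the estimates for the overlaps, the determinants and the oscillator kernel.

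\section{Wave functions and spin function overlaps in TG limit}

We set $\hbar$, the atomic mass and the trap frequency to one, so that lengths are in units of $x_{ho}$. The cloud radius is $R=\sqrt{2N}$. Let $\phi=(\phi_0,\dots,\phi_{N-1})^T$ collect the lowest oscillator eigenfunctions and let $\psi$ be their normalized Slater determinant. We write
\begin{equation}
K(x,y)=\phi(x)^T\phi(y),\qquad n(x)=K(x,x),\qquad \cN(x,y)=\Big|\int_x^y n(t)\,dt\Big| .
\end{equation}

Each atom has a spin component $\sigma\in\{-F,\dots,F\}$, with integer $F\ge1$ and $\kappa=2F+1$. In the region $x_1<\dots<x_N$ the wave function is $|\psi|$ times a spin state, and Bose symmetry fixes it elsewhere. We average uniformly over the spin states with $S_z=M$, and assume that $m=M/N$ satisfies $|m|\le m_0$ for a fixed $m_0<F$. Positive constants $C$ and $c$ may depend on $F$, $m_0$ and other fixed parameters, but never on $N$ or on the momentum.

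Moving an atom from $x$ to $y$ past $j$ others permutes $l\equiv j+1$ spins cyclically. If the moved atom has spin $\sigma$, only configurations in which all $l$ spins equal $\sigma$ contribute to the trace. As in Ref.~\cite{JY2017}, the density matrix is therefore
\begin{equation}
\rho_\sigma(x,y)=\sum_{j=0}^{N-1}S_\sigma(j)\rho^{(j)}(x,y),\qquad
\rho^{(j)}(x,y)=N\int d^{N-1}t\,|\psi(x,\vec t\,)\psi(y,\vec t\,)|\,\delta_{J,j},
\label{rho}
\end{equation}
where $J$ is the number of $t_i$ between $x$ and $y$. The spin function overlap is $S_\sigma(j)=f^{(N-l)}_{M-l\sigma}/f^{(N)}_M$, where $f^{(L)}_a$ counts the strings of $L$ spins with sum $a$. We put $S_\sigma(j)=0$ for $j\ge N$.

It is useful to compare with independent spins in a field $h$. Let $\Lambda(h)=\ln\sum_\sigma e^{h\sigma}$. For $|m|<F$ define $h(m)$ by $\Lambda'(h)=m$, and at this field set
\begin{equation}
q_\sigma(m)=e^{h\sigma-\Lambda(h)},\qquad v(m)=\Lambda''(h),\qquad \mathcal S(m)=\Lambda(h)-hm .
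\end{equation}
In particular $q_\sigma(0)=1/\kappa$ and $v_0\equiv v(0)=F(F+1)/3$.

Take any $m'\in(-F,F)$ and $h=h(m')$. Let $P_L(a)$ be the probability that $L$ independent spins with distribution $q_\sigma(m')$ add up to $a$. Since $P_L(a)=f^{(L)}_ae^{ha-L\Lambda(h)}$, we have the exact identity
\begin{equation}
S_\sigma(j)=\frac{e^{N[\Lambda(h)-hm]}}{f^{(N)}_M}\;q_\sigma(m')^{l}\,P_{N-l}(M-l\sigma).
\label{tilt}
\end{equation}
The local central limit theorem \cite{Petrov} states that, as $L\to\infty$,
\begin{equation}
P_L(a)=\frac{1}{\sqrt{2\pi Lv(m')}}\Big\{\exp\Big[-\frac{(a-Lm')^2}{2Lv(m')}\Big]+o(1)\Big\},
\label{lclt}
\end{equation}
uniformly in the integer $a$ and for $m'$ in compact sets. With $q\equiv q_\sigma(m)$, Appendix A shows that for all $j$
\begin{align}
|S_\sigma(j)-q^l|&\le Cl^4q^l/N, \label{S1}\\
\Big|S_0(j)-S_\sigma(j)-\frac{\sigma^2l^2}{2v_0N}\kappa^{-l}\Big|&\le Cl^4\kappa^{-l}/N^2\qquad(M=0). \label{S2}
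\end{align}

\section{Density matrices for SILL of spin-$F$ Bose gas}

The spatial part is contained in the generating function $G(x,y;z)=\sum_jz^j\rho^{(j)}(x,y)$. For $x\le y$ let $A=\int_x^y\phi\phi^Tdt$. This matrix satisfies $0\le A\le1$ and $\Tr A=\cN(x,y)$. The product $\psi(x,\vec t\,)\psi(y,\vec t\,)$ has sign $(-1)^J$, so $G$ is the integral of $N\psi(x,\vec t\,)\psi(y,\vec t\,)\prod_i[1-(1+z)1_{[x,y]}(t_i)]$. This gives the known representations \cite{Lenard,PB,Patu2024}
\begin{align}
G(x,y;z)&=\phi(x)^T\adj[1-(1+z)A]\,\phi(y)\label{adj}\\
&=\sum_{r\ge0}\frac{(-1-z)^r}{r!}\int_{[x,y]^r}d^rt\;
K\begin{pmatrix}x&t_1&\cdots&t_r\\ y&t_1&\cdots&t_r\end{pmatrix}.\label{series}
\end{align}
Here $\adj$ is the adjugate, and the last symbol is the determinant of $K$ with the indicated row and column arguments.

For a power series $f(z)=\sum_jf_jz^j$ we write $f[w]=\sum_jw_jf_j$, so that $\rho_\sigma=G[S_\sigma]$. Fix $\theta_0<\theta<1$, with $\theta_0$ larger than every $q_\sigma(m)$ with $|m|\le m_0$. We call a sequence of weights \emph{admissible} if $|w_j|\le C\theta_0^j$. By Eq.~(\ref{S1}), both $S_\sigma(j)$ and $N[S_\sigma(j)-q^l]$ are admissible. Cauchy's formula for the coefficients $f_j$ turns any bound on $f(z)$ that is uniform on $|z|=\theta$ into a bound on $f[w]$ for all admissible $w$.

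\subsection{Bounds on the spatial correlation}

Appendix B shows that for $|z|\le\theta$
\begin{equation}
|G(x,y;z)|\le e^{1/\theta}\,T_\theta(x,y),\qquad
T_\theta(x,y)\equiv\sqrt{n(x)n(y)}\;e^{-(1-\theta)\cN(x,y)} .
\label{T}
\end{equation}
Hence $\rho_\sigma\le CT_\theta$. Since $\int T_\theta(x,y)\sqrt{n(y)}\,dy\le2\sqrt{n(x)}/(1-\theta)$, the Schur test bounds the operator norm of $T_\theta$ by $2/(1-\theta)$. The natural occupation numbers are thus bounded independently of $N$.

For real $0<z<1$ the decay is determined more precisely by
\begin{equation}
\frac{z^{\cN}}{e\,(1+2n_{\max}|x-y|)}\;\le\;\frac{G(x,y;z)}{\sqrt{n(x)n(y)}}\;\le\;e^{1/z}z^{\cN}e^{C_z\Tr A(1-A)},
\label{two}
\end{equation}
where $n_{\max}=\max n\le C\sqrt N$. The upper bound follows from Eq.~(\ref{minor}) with $\theta=z$, together with $\ln(1-a+za)\le a\ln z+C_za(1-a)$ for $0\le a\le1$.

For the lower bound, let $\langle\cdot\rangle_x$ be the average with the probability density $p_x(\vec t\,)=N\psi(x,\vec t\,)^2/n(x)$. Its one-particle density is $n(t)-\mu_x(t)$, where $\mu_x(t)=K(x,t)^2/n(x)$ integrates to one and is at most $n_{\max}$. The middle member of Eq.~(\ref{two}) equals both $\langle z^J\sqrt{p_y/p_x}\rangle_x$ and $\langle z^J\sqrt{p_x/p_y}\rangle_y$. Moreover $p_y/p_x$ is a constant times $\prod_i(t_i-y)^2/(t_i-x)^2$.

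We apply Jensen's inequality to both averages and take the mean of the two results. The constant cancels, and $\langle J\rangle_x,\langle J\rangle_y\le\cN$, so
\begin{equation}
\ln\frac{G}{\sqrt{n(x)n(y)}}\ge\cN\ln z-\frac12\int\mu_y\ln\frac{|t-x|}{|t-y|}\,dt-\frac12\int\mu_x\ln\frac{|t-y|}{|t-x|}\,dt .
\end{equation}
The first integral is at most $\int\mu_y\ln(1+|x-y|/|t-y|)\,dt$. This is largest when $\mu_y$ equals $n_{\max}$ on an interval centered at $y$, and is then at most $1+\ln(1+2n_{\max}|x-y|)$. The second integral obeys the same bound, which proves Eq.~(\ref{two}).

\subsection{Separations of the order of the oscillator length}

Let $M=0$. Equations (\ref{S2}) and (\ref{T}) give $|\rho_0-\rho_\sigma|\le CT_\theta/N$, so the density matrices approach each other in absolute terms. Their ratio behaves differently. For fixed $|X|<1$ and fixed $\xi,\xi'$,
\begin{equation}
\lim_{N\to\infty}\frac{\rho_\sigma(RX+\xi,RX+\xi')}{\rho_0(RX+\xi,RX+\xi')}
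=\exp\Big[-\frac{\sigma^2(1-X^2)(\xi-\xi')^2}{\pi^2v_0}\Big].
\label{ratio}
\end{equation}
For $F=1$, $\sigma=\pm1$ and $X=0$, the limit is $\exp[-3(\xi-\xi')^2/(2\pi^2)]$.

To prove this, consider the probabilities $\pi_j=z^j\rho^{(j)}/G(z)$ at $z=1/\kappa$. By Eq.~(\ref{tilt}) with $m'=0$, the ratio equals
\[
\sum_j\pi_jP_{N-l}(-l\sigma)\Big/\sum_j\pi_jP_{N-l}(0).
\]
Appendix C gives $\cN=R\sqrt{1-X^2}\,|\xi-\xi'|[1+o(1)]/\pi$ and $\Tr A(1-A)=O(\ln N)$. Since $e/\kappa<1$, Eq.~(\ref{two}) yields
\begin{equation}
\sum_j\pi_je^{\pm(j-\cN)}=e^{\mp\cN}\,\frac{G(e^{\pm1}z)}{G(z)}\le N^C .
\label{conc}
\end{equation}
The values with $|j-\cN|>N^{1/4}$ therefore have total probability at most $2N^Ce^{-N^{1/4}}$. They are negligible because $P_L\le1$. For the other values, Eq.~(\ref{lclt}) gives
\[
\sqrt{2\pi Nv_0}\,P_{N-l}(-l\sigma)=e^{-\sigma^2\cN^2/(2v_0N)}+o(1),
\]
and Eq.~(\ref{ratio}) follows.

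\subsection{Separations of the order of the cloud size}

Now fix $-1<X<Y<1$, write $c_X=\sqrt{1-X^2}$, and let $u=u(X,Y)=(2/\pi)\int_X^Yc_t\,dt$ be the fraction of atoms between $RX$ and $RY$. If all of these atoms have spin $\sigma$, the others have magnetization per atom
\begin{equation}
m_u=\frac{m-u\sigma}{1-u}.
\end{equation}
Suppose that $m_u$ stays in a compact subset of $(-F,F)$, and set $z=q_\sigma(m_u)$. Then
\begin{equation}
\rho_\sigma(RX,RY)=[1+o(1)]\sqrt{\frac{z\,v(m)}{(1-u)\,v(m_u)}}\;\mathcal A(z)\,
\exp\Big[N\int_0^u\ln q_\sigma(m_{u'})\,du'\Big].
\label{macro}
\end{equation}
With $b=(\ln z)/2\pi$ and the Barnes function $G_B$, the amplitude is
\begin{equation}
\mathcal A(z)=\frac{|G_B(\frac32+ib)|^4\,(c_Xc_Y)^{1/4}}{\sqrt2\,\pi\sqrt{Y-X}}\,\big[N^2\,\Xi(X,Y)\big]^{b^2},\qquad
\Xi(X,Y)=\frac{64(c_Xc_Y)^3(1-XY-c_Xc_Y)^2}{(X-Y)^2}.
\end{equation}

The spatial input is Charlier's theorem on Hankel determinants \cite[Theorem 1.1]{Charlier}. Let $\mathbb E$ be the average over $L$ points with density proportional to $\prod_{i<k}(\tau_i-\tau_k)^2e^{-2L\sum\tau_i^2}$, and let $J$ count the points between $t_1$ and $t_2$, where $-1<t_1<t_2<1$. For $\alpha_1=\alpha_2=1$ and $\beta_1=-\beta_2=ib$, the theorem reads
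\begin{multline}
\mathbb E\Big[z^J\prod_i|\tau_i-t_1||\tau_i-t_2|\Big]
=4^{-L}e^{L(t_1^2+t_2^2-1)}\sqrt L\;|G_B(\tfrac32+ib)|^4\frac{(c_{t_1}c_{t_2})^{1/4}}{\sqrt{t_2-t_1}}\\
\times\big[L^2\Xi(t_1,t_2)\big]^{b^2}z^{Lu(t_1,t_2)+(\arcsin t_2-\arcsin t_1)/\pi-1/2}\Big[1+O\Big(\frac{\ln L}{L}\Big)\Big].
\label{charlier}
\end{multline}
The error is uniform for bounded real $b$, and for $t_1,t_2$ bounded away from each other and from $\pm1$.

Take $L=N-1$ and $(t_1,t_2)=(x,y)/\sqrt{2L}$. By the Vandermonde form of $\psi$, $G(x,y;z)$ is the left side of Eq.~(\ref{charlier}) times $(4L)^Le^{-(x^2+y^2)/2}/(\sqrt\pi\,L!)$. At fixed $x$ and $y$, the $L$ derivative of $Lu(t_1,t_2)$ is $(\arcsin t_2-\arcsin t_1)/\pi$. Stirling's formula then gives
\begin{equation}
G(RX,RY;z)=[1+o(1)]\,\mathcal A(z)\,z^{Nu-1/2},
\label{Gmacro}
\end{equation}
uniformly for $z$ in compact subsets of $(0,\infty)$.

We now use Eq.~(\ref{tilt}) with $m'=m_u$. Equation (\ref{Gmacro}) implies Eq.~(\ref{conc}) with $\cN$ replaced by $Nu$, so only $|j-Nu|\le N^{1/4}$ matters. For these $j$, Eq.~(\ref{lclt}) gives
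\[
P_{N-l}(M-l\sigma)=\frac{1+o(1)}{\sqrt{2\pi N(1-u)v(m_u)}}.
\]
The same theorem at $m'=m$ gives $f^{(N)}_M=[1+o(1)]e^{N\mathcal S(m)}/\sqrt{2\pi Nv(m)}$. At $h=h(m_u)$ we also have $\Lambda(h)-hm+u\ln z=(1-u)\mathcal S(m_u)$. Therefore
\begin{equation}
\rho_\sigma=[1+o(1)]\sqrt{\frac{v(m)}{(1-u)v(m_u)}}\;e^{N[(1-u)\mathcal S(m_u)-\mathcal S(m)]}\,z^{1-Nu}G(RX,RY;z).
\end{equation}
Since $\mathcal S'=-h$, the $u$ derivative of $(1-u)\mathcal S(m_u)$ is $\ln q_\sigma(m_u)$. This proves Eq.~(\ref{macro}).

For spin $1$ and $M=0$, the spin-$0$ component has $z=1/3$ at every $u$. The spin-plus component has
\begin{equation}
z=\frac{4-3\gamma-\sqrt{4-3\gamma^2}}{6},\qquad \gamma=\frac{u}{1-u},\qquad 0<u<\frac12,
\end{equation}
which is less than $1/3$. Thus $\rho_+/\rho_0$ is exponentially small in $N$. The anomalous exponent $2b^2=(\ln z)^2/2\pi^2$ has the form known for the uniform gas \cite{CZ,FB}, but it now depends on the component and on the two positions.

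Finally, let $m$ converge, and let $u_c$ be the value of $u$ at which $|m_u|=F$ in the limit. For $M=0$ it is $u_c=F/(F+|\sigma|)$. Beyond this threshold,
\begin{equation}
\rho_\sigma(RX,RY)\le e^{-cN^2}\qquad(u>u_c,\ N\text{ large}).
\label{beyond}
\end{equation}
Indeed, $S_\sigma(j)$ vanishes for $j>u'N$ if $u_c<u'<u$ and $N$ is large. We have $\prod_i|\tau_i-t_1|^2|\tau_i-t_2|^2\le e^{2L+2\sum\tau_i^2}$ and $\mathbb E\,e^{2\sum\tau_i^2}=(1-1/L)^{-L^2/2}$. The Cauchy-Schwarz inequality therefore gives $\rho_\sigma\le e^{CN}\,{\rm Prob}(J\le u'N)^{1/2}$. The empirical measure of the $\tau_i$ obeys a large deviation principle with speed $L^2$, with a good rate function that vanishes only at the semicircle law \cite{BAG}. The event $J\le u'N$ confines this measure to a closed set that excludes the semicircle law, so its probability is at most $e^{-cN^2}$.

\section{Momentum distributions in large $N$ and high $p$ limits}

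\subsection{Limiting distributions}

The momentum distributions are $\rho_\sigma(p)=(2\pi)^{-1}\iint e^{ip(x-y)}\rho_\sigma(x,y)\,dx\,dy$. We define $G(p;z)$ from $G(x,y;z)$ in the same way.

Let $g(s;z)$ be the series (\ref{series}) with $x=0$, $y=s$, and $K$ replaced by the sine kernel $\sin\pi(t-t')/[\pi(t-t')]$. This Fredholm minor describes the uniform gas at unit density \cite{Lenard,JMMS,IP,Patu2024}. Define
\begin{equation}
\nu(k;z)=2\int_0^\infty\cos(\pi ks)\,g(s;z)\,ds,\qquad
\Phi(k;z)=\frac1{2\pi}\int_{-1}^1\nu\Big(\frac{k}{\sqrt{1-X^2}};z\Big)dX .
\label{Phi}
\end{equation}

Our main result is that for every $\epsilon>0$, with $q=q_\sigma(M/N)$,
\begin{equation}
\rho_\sigma(p)=R\,q\,\Phi(p/R;q)\,\big[1+O(N^{-2/3+\epsilon})\big],
\label{main}
\end{equation}
uniformly in all real $p$ and all $|M|\le m_0N$. For large $N$ the absolute error satisfies
\begin{equation}
cN^{-1/6}\le\sup_p\big|\rho_\sigma(p)-R\,q\,\Phi(p/R;q)\big|\le CN^{-1/6},
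\label{sharp}
\end{equation}
so the exponent $2/3$ cannot be increased. For $M=0$ this error cancels between the components at leading order, and
\begin{equation}
\rho_0(p)-\rho_\sigma(p)=\frac{\sigma^2}{v_0R}\,(z\partial_z)^2\big[z\,\Phi(p/R;z)\big]_{z=1/\kappa}
+O\Big(\frac{N^{-7/6+\epsilon}}{1+(p/R)^4}\Big).
\label{diff}
\end{equation}
We prove these statements in the next three subsections.

\subsection{Large $N$ limit}

For $|x|<R$ let $k_F(x)=\sqrt{R^2-x^2}$, and for $y\ge x$ put
\begin{equation}
G_{\rm LDA}(x,y;z)=\frac{k_F(x)}{\pi}\,g\Big(\frac{k_F(x)(y-x)}{\pi};z\Big).
\end{equation}
We set $G_{\rm LDA}=0$ for $|x|\ge R$. Then $\pi^{-1}\iint_{x<y}\cos[p(y-x)]\,G_{\rm LDA}=R\,\Phi(p/R;z)$. We claim that, uniformly for $|z|\le\theta$,
\begin{equation}
\iint_{x<y}|G-G_{\rm LDA}|\,dx\,dy\le CN^{-1/6}.
\label{L1}
\end{equation}

Introduce the scaled distance $d(x)=N^{1/6}(R-|x|)$ from the edge, and the local expansion parameter $a(x)=k_F^3/R$. For $d>0$ we have $k_F\asymp N^{1/6}d^{1/2}$ and $a\asymp d^{3/2}$, where $\asymp$ means equality up to bounded factors. Fix a large $d_0$. We call $\{d\ge d_0\}$ the bulk and $\cE=\{d<d_0\}$ the edge region. Appendix C shows that
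\begin{equation}
n(x)\asymp N^{1/6}d^{1/2}\quad(d\ge d_0/2),\qquad n(x)\le CN^{1/6}e^{-c|d|}\quad(x\in\cE).
\label{dens}
\end{equation}
Thus $\sqrt n\le CN^{-1/12}n$ in the bulk and $\int_\cE\sqrt n\le CN^{-1/12}$. Together with $\int n(y)e^{-(1-\theta)\cN(x,y)}dy\le2/(1-\theta)$, this gives
\begin{equation}
\int T_\theta(x,y)\,dy\le CN^{-1/12}\sqrt{n(x)}
\label{row}
\end{equation}
for every $x$ and any fixed $\theta<1$. We now divide the integral in Eq.~(\ref{L1}) into three parts.

\emph{Edge region.} By Eqs.~(\ref{T}) and (\ref{row}), the points $x\in\cE$ contribute at most $CN^{-1/6}$ to $\iint|G|$. Equation (\ref{minor}) gives $|g(s;z)|\le Ce^{-(1-\theta)s}$. Their contribution to $\iint|G_{\rm LDA}|$ is therefore bounded by a constant times the length of $\cE\cap(-R,R)$, which is again $O(N^{-1/6})$.

\emph{Bulk, nearby points.} Let $x$ lie in the bulk and $y=x+\alpha/k_F(x)$, with $0\le\alpha\le a^{1/4}$. On $[0,\alpha]$ consider the kernels
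\[
\cK_1(\beta,\beta')=k_F^{-1}K\Big(x+\frac\beta{k_F},x+\frac{\beta'}{k_F}\Big),\qquad
\cK_0(\beta,\beta')=\frac{\sin(\beta-\beta')}{\pi(\beta-\beta')}.
\]
By Eq.~(\ref{kernel}) they differ by at most $C(1+\alpha)^2/a$. Each $\cK_\tau=\tau\cK_1+(1-\tau)\cK_0$ with $0\le\tau\le1$ is an operator between $0$ and $1$, and its diagonal values lie in $[1/2\pi,1]$. By Appendix B, its Fredholm minors of order at most two are bounded by $Ce^{-c\alpha}$.

The series (\ref{series}) for $\cK_\tau$ interpolates between $G_{\rm LDA}/k_F$ and $G/k_F$. We differentiate it term by term in $\tau$, which Hadamard's inequality permits. The derivative acts on a matrix entry of type $(0,\alpha)$, $(0,t_i)$, $(t_i,\alpha)$, $(t_i,t_i)$ or $(t_i,t_k)$. Resumming the cofactors gives $\cK_1-\cK_0$ times a minor of order $0,1,1,1,2$, respectively. The product is integrated over that same number of variables, with a factor $1+z$ for each. Hence
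\begin{equation}
|G-G_{\rm LDA}|\le C\,k_F\,(1+\alpha)^4e^{-c\alpha}/a ,
\end{equation}
and the integral over these $y$ is at most $C/a$.

\emph{Bulk, distant points.} If $\alpha>a^{1/4}$, then $\cN(x,y)\ge a^{1/4}/2\pi$. Therefore $T_\theta\le e^{-ca^{1/4}}T_{\theta'}$, with $\theta'=(1+\theta)/2$. By Eq.~(\ref{row}), the integral of $|G|$ over these $y$ is at most $Ca^{1/6}e^{-ca^{1/4}}\le C/a$. The same bound holds for $|G_{\rm LDA}|$.

Since $\int_{\rm bulk}dx/a\le CN^{-1/6}\int_{d_0}^\infty t^{-3/2}dt$, Eq.~(\ref{L1}) follows. Using Eq.~(\ref{row}) on $\cE$ and the operator norm of $T_\theta$ in the bulk, we also have
\begin{equation}
\iint T_\theta\,dx\,dy\le C\sqrt N .
\label{Tint}
\end{equation}
By Eq.~(\ref{S1}),
\begin{equation}
\rho_\sigma=q\,G(q)+N^{-1}G[w]
\label{split}
\end{equation}
with admissible $w$. Equations (\ref{L1}) and (\ref{Tint}) now give the upper bound in Eq.~(\ref{sharp}).

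\subsection{High $p$ limit and the difference between components}

To include the tail we need control of derivatives. For admissible $w$ and $s\ge0$, define
\[
H_N(s)=R^{-2}\int G[w](x,x+s/R)\,dx .
\]
Define $H(s)$ in the same way from $G_{\rm LDA}$; it does not depend on $N$. Then $G[w](p)=(R/\pi)\int_0^\infty\cos(ks)H_N(s)\,ds$, with $k=p/R$.

Equation (\ref{L1}) gives $\|H_N-H\|_1\le CN^{-2/3}$. Equations (\ref{deriv}) and (\ref{Tint}) give $\|H_N^{(r)}\|_1\le C_r$ for every $r$. On the half line one has the interpolation inequality $\|f^{(i)}\|_1\le C\|f\|_1^{1-i/r}\|f^{(r)}\|_1^{i/r}$ for $0<i<r$ \cite{KZ}. It shows that all derivatives of $H_N$ converge in $L^1$, so that $\|H^{(r)}\|_1\le C_r$ as well. Taking $r$ large, we obtain
\begin{equation}
\|H_N^{(4)}-H^{(4)}\|_1\le C_\epsilon N^{-2/3+\epsilon}.
\end{equation}

The term $r=1$ of Eq.~(\ref{series}) is $O(|y-x|^3)$, and the later terms are $O(|y-x|^2)$ at most. Hence $H_N'(0)$ is proportional to $\int n'(x)\,dx=0$, and $H'(0)=0$ follows. If $f'(0)=0$, four integrations by parts give
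\begin{equation}
k^4\int_0^\infty\cos(ks)f\,ds=f'''(0)+\int_0^\infty\cos(ks)f^{(4)}\,ds ,
\label{parts}
\end{equation}
and the right side is at most $2\|f^{(4)}\|_1$ in modulus. We conclude that for all admissible $w$
\begin{equation}
\big|R^{-1}G[w](Rk)-\Phi[w](k)\big|\le\frac{C_\epsilon N^{-2/3+\epsilon}}{1+k^4},\qquad
|\Phi[w](k)|\le\frac{C}{1+k^4}.
\label{general}
\end{equation}
The signs of the weights played no role. Equation (\ref{general}) therefore also applies to spin-incoherent fermions, whose weights carry a factor $(-1)^j$ \cite{JY2018}.

Equation (\ref{diff}) follows by applying Eq.~(\ref{general}) to the weights $l^2\kappa^{-l}$ and to the remainder in Eq.~(\ref{S2}). Equation (\ref{main}) follows from Eqs.~(\ref{split}) and (\ref{general}) once we show that $\Phi(k;q)\ge c/(1+k^4)$.

For large $k$, the series gives $g=1-\pi^2s^2/6+(1+z)\pi^2s^3/18+O(s^4)$. Equation (\ref{parts}), with one more integration by parts, then yields
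\begin{equation}
\Phi(k;z)=\frac{16(1+z)}{45\pi^3k^4}+O(|k|^{-5}),
\label{tail}
\end{equation}
uniformly for $|z|\le\theta_0$.

For bounded $k$, note that $J$ is the absolute difference between the numbers of $t_i$ to the left of $x$ and of $y$. Since $q^{|i-i'|}$ is a positive definite matrix, $G(x,y;q)$ is a positive semidefinite kernel with nonnegative values. Its local limit $g(|s|;q)$ inherits both properties, so $\nu(k;q)\ge0$ and $\nu(0;q)>0$. The exponential decay of $g$ makes $\nu$ analytic in $k$, so its zeros are isolated. The average in Eq.~(\ref{Phi}) is therefore strictly positive. Continuity in $k$ and $q$ gives the required lower bound and completes the proof of Eq.~(\ref{main}).

\subsection{Optimality of the error}

The LDA overestimates the range of correlations near the edge, where $k_F$ vanishes. This gives the lower bound in Eq.~(\ref{sharp}). Let $0\le\omega\le1$ be smooth and even, supported in $1\le|t|\le4$, and equal to one on $2\le|t|\le3$. For a large fixed $\lambda$ put $r_0=\lambda N^{-1/6}$ and
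\begin{equation}
\Delta=\iint_{x<y}\big[q\,G_{\rm LDA}(x,y;q)-\rho_\sigma(x,y)\big]\,\omega\Big(\frac{y-x}{r_0}\Big)dx\,dy .
\end{equation}
The $L^1$ norm of the Fourier transform of $\omega(\cdot/r_0)$ does not depend on $r_0$. By Parseval's formula, $|\Delta|$ is at most a constant times the supremum in Eq.~(\ref{sharp}).

We have $g\ge0$ everywhere, and $g\ge1/2$ on some interval $[0,s_0]$. The points $x$ with $s_0/2\le3k_F(x)r_0/\pi\le s_0$ fill a set of length at least $cN^{-1/6}\lambda^{-2}$. For each of them the $y$ integral of $G_{\rm LDA}\,\omega$ is at least $s_0/12$. The LDA term in $\Delta$ is thus at least $cN^{-1/6}\lambda^{-2}$.

For the exact term we use $\rho_\sigma\le CT_\theta$ and $y-x\ge r_0$. Pairs in which one point has $d\le-\lambda/4$ contribute at most $CN^{-1/6}e^{-c\lambda}$, by Eqs.~(\ref{dens}) and (\ref{row}). For the other pairs, $[x,y]$ contains a part of the bulk of length at least $r_0/4$, so $\cN\ge c\lambda$. If $x$ is in the bulk, we also have $\cN\ge c\,d(x)^{1/2}$. Extracting these factors from $T_\theta$ and applying Eq.~(\ref{row}) to $T_{\theta'}$ again gives $CN^{-1/6}e^{-c\lambda}$. For $\lambda$ large enough the LDA term dominates, and $\Delta\ge cN^{-1/6}$.

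\subsection{Spin-$1$ gas at zero magnetization}

For the system of Ref.~\cite{JY2017} we have $q=1/3$ and $v_0=2/3$. All three peaks are
\begin{equation}
\rho_\sigma(p=0)=\frac{2\sqrt{2N}}{3\pi}\int_0^\infty g(s;\tfrac13)\,ds+O(N^{-1/6}).
\end{equation}
The exact exponent is $1/2$ for each component, so the different fitted exponents $0.49$ and $0.66$ are finite-size effects. The coefficients of $g$ in powers of $z$ are nonnegative. Equation (\ref{diff}) therefore shows that the spin-$0$ peak exceeds the spin-plus peak by a positive constant times $N^{-1/2}$. Integrating Eq.~(\ref{diff}) over $p$, with $\int\Phi\,dk=1/2$, gives the population difference $N_0-N_+\to1/4$.

Equations (\ref{main}) and (\ref{tail}) give the tail $2^8\sqrt2N^{5/2}/(405\pi^3p^4)$, in agreement with Ref.~\cite{JY2017}. They also show that the high $p$ and large $N$ limits commute, and that the tail sets in for $p\gg\sqrt{2N}$. From Eq.~(\ref{diff}), the two tail coefficients have the ratio $1+21/(16N)+o(1/N)$. At $N=40$ the correction is $3.3\%$, close to the sum of the deviations $1.9\%$ and $1.5\%$ reported there.

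\section{Conclusion}

We have obtained the large $N$ momentum distributions of the trapped spin-incoherent TG Bose gas for any integer spin and any unsaturated magnetization. One formula holds from the peak to the tail, with an error whose exact order is set by the edge of the cloud. At zero magnetization the components differ by an explicit term of relative order $1/N$. Their density matrices differ by a finite factor at separations of order $x_{ho}$, and by an exponential factor across the cloud. For spin $1$, the spin-plus correlation falls faster than any exponential in $N$ once more than half of the atoms lie between the two points.

These results assume infinite repulsion and the spatial ground state. The function $\Phi$ is given through a convergent Fredholm series, which we have not evaluated numerically. Nearly polarized sectors with $|M|/N\to F$, and the immediate vicinity of the threshold $u_c$, are not covered.

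\appendix
\section{Spin function overlaps in large $N$ limit}

Taking $m'=m$ in Eq.~(\ref{tilt}) gives $S_\sigma(j)=q^lP_{N-l}(M-l\sigma)/P_N(M)$, where $P_N(M)\asymp N^{-1/2}$. For $l>N/2$, the bound $S_\sigma\le C\sqrt Nq^l$ already implies Eqs.~(\ref{S1}) and (\ref{S2}). We therefore assume $l\le N/2$ and put $L=N-l$.

Let $\chi(\vartheta)=\sum_{\sigma'}q_{\sigma'}(m)e^{i\vartheta(\sigma'-m)}$. On $[-\pi,\pi]$ it satisfies $|\chi|\le e^{-c\vartheta^2}$ and $\chi=1-v\vartheta^2/2+O(|\vartheta|^3)$. Fourier inversion gives
\begin{equation}
P_L(M-l\sigma)-P_N(M)=\int_{-\pi}^\pi\frac{d\vartheta}{2\pi}\,\chi^L\big[e^{il(\sigma-m)\vartheta}-\chi^l\big].
\end{equation}
The bracket equals $il(\sigma-m)\vartheta+O(l^2\vartheta^2)$, and the remainder contributes $O(l^2L^{-3/2})$. In the linear term only ${\rm Im}\,\chi^L$ survives the integration. Since $|{\rm Im}\,\chi^L|\le CL|\vartheta|^3e^{-cL\vartheta^2}$, this term is $O(lL^{-3/2})$. Division by $P_N(M)$ proves Eq.~(\ref{S1}).

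For $M=0$ the function $\chi$ is real and even, and
\begin{equation}
P_L(0)-P_L(-l\sigma)=\int_{-\pi}^\pi\frac{d\vartheta}{2\pi}\,\chi^L\,[1-\cos(l\sigma\vartheta)]
=\frac{l^2\sigma^2}{2\sqrt{2\pi}\,(v_0L)^{3/2}}+O(l^4L^{-5/2})
\end{equation}
by Laplace's method. Likewise $P_N(0)=(2\pi v_0N)^{-1/2}[1+O(1/N)]$. The ratio of these expressions gives Eq.~(\ref{S2}).

\section{Bounds on determinants and their derivatives}

Let $A$ and $E$ be trace-class operators with $0\le A\le1$, and let $|z|\le\theta<1$. Then
\begin{equation}
|\det[1-(1+z)A+E]|\le\det[1-(1-\theta)A]\;e^{\|E\|_1/\theta},
\label{det}
\end{equation}
where $\|\cdot\|_1$ is the trace norm. By finite-rank approximation it suffices to prove this for matrices. Put $D=1-(1-\theta)A\ge\theta$. Since $|1-a-za|\le1-a+\theta a$ for $0\le a\le1$, the matrix $B=[1-(1+z)A]D^{-1}$ has norm at most one. By Weyl's inequality, the $i$th singular value of $B+ED^{-1}$ is at most one plus that of $ED^{-1}$. Multiplying these bounds proves Eq.~(\ref{det}).

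Cauchy's estimate on the circles $|\varepsilon_i|=1/(|u_i||v_i|)$ now gives, for any vectors $u_i$ and $v_i$,
\begin{equation}
\Big|\partial_{\varepsilon_1}\cdots\partial_{\varepsilon_r}\det\Big[1-(1+z)A+E+\sum_{i=1}^r\varepsilon_iu_iv_i^T\Big]\Big|_{\varepsilon=0}
\le e^{(r+\|E\|_1)/\theta}\det[1-(1-\theta)A]\prod_i|u_i||v_i| .
\label{minor}
\end{equation}
Here $\det[1-(1-\theta)A]\le e^{-(1-\theta)\Tr A}$. The case $r=1$, $E=0$ proves Eq.~(\ref{T}).

More generally, write a continuous real kernel with $0\le\cK\le1$ as $\cK(t,t')=e(t)^Te(t')$, and take $A=\int e(t)e(t)^Tdt$. This operator has the same nonzero spectrum as $\cK$. Choose $E=0$, $u_i=e(y_i)$ and $v_i=e(x_i)$. The derivative in Eq.~(\ref{minor}) is then the Fredholm minor of order $r$, that is, the series (\ref{series}) with external rows $x_1,\dots,x_r$ and columns $y_1,\dots,y_r$. This gives the bounds on minors used in Sec.~IV~B.

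We next show that for $x\le y$ and $|z|\le\theta$
\begin{equation}
|\partial_y^rG(x,y;z)|\le C_rN^{r/2}\,T_\theta^{(N+r)}(x,y),
\label{deriv}
\end{equation}
where the superscript means that $n$ and $\cN$ are taken for $N+r$ atoms. The relation $\phi_i'=\sqrt{i/2}\,\phi_{i-1}-\sqrt{(i+1)/2}\,\phi_{i+1}$ gives, by induction,
\begin{equation}
|\phi^{(r)}(y)|^2\le\prod_{i=0}^{r-1}2(N+i)\;n^{(N+r)}(y)\le(2N)^r\,r!\;n^{(N+r)}(y).
\label{ladder}
\end{equation}
Since $n_{\max}\le C\sqrt N$, the Taylor series gives $|\phi(y+\zeta)|^2\le C\sqrt N$ for complex $|\zeta|\le N^{-1/2}$. Replacing $y$ by $y+\zeta$ therefore changes $A$ by a matrix of bounded trace norm. By Eq.~(\ref{minor}) with $r=1$, the adjugate in Eq.~(\ref{adj}) has norm at most $Ce^{-(1-\theta)\cN}$ on this disk. By Cauchy's estimate, its $i$th derivative has norm at most $C_iN^{i/2}e^{-(1-\theta)\cN}$. Leibniz's rule and Eq.~(\ref{ladder}) give Eq.~(\ref{deriv}), because $n\le n^{(N+r)}$ and $\cN\ge\cN^{(N+r)}-r$.

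\section{Oscillator kernel in the bulk and at the edge}

Mehler's formula implies, for every $\tau>0$,
\begin{equation}
n(x)\le e^{\tau N}\sum_{i\ge0}e^{-\tau(i+1/2)}\phi_i(x)^2=\frac{e^{\tau N-x^2\tanh(\tau/2)}}{\sqrt{2\pi\sinh\tau}} .
\end{equation}
The choice $\tau=1/N$ gives $n_{\max}\le C\sqrt N$. The choice $\tau=N^{-1/3}$, with $\tanh(\tau/2)\ge\tau/2-\tau^3/24$, gives the second bound in Eq.~(\ref{dens}).

In the bulk we need the following uniform form of the sine-kernel limit. If $a=a(x)$ exceeds a fixed constant, $1\le\ell\le a^{1/4}$ and $|\beta|,|\beta'|\le\ell$, then
\begin{equation}
\Big|\frac1{k_F}K\Big(x+\frac{\beta}{k_F},x+\frac{\beta'}{k_F}\Big)-\frac{\sin(\beta-\beta')}{\pi(\beta-\beta')}\Big|\le\frac{C\ell^2}{a}.
\label{kernel}
\end{equation}
In particular $n=(k_F/\pi)[1+O(1/a)]$, which gives the first relation in Eq.~(\ref{dens}).

We use a standard WKB argument. The function $\varphi=\phi_N$ solves $\varphi''=-Q\varphi$, with $Q(t)=R^2+1-t^2$. Put
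\[
\eta=tQ^{-3/2},\qquad W_0=Q^{1/2}\varphi^2+Q^{-1/2}\varphi'^2,\qquad W=W_0-\eta\varphi\varphi' .
\]
Direct differentiation gives $W'=-\eta'\varphi\varphi'$. For $|t|\le|x|$ the function $\eta$ is increasing and $|\eta|\le1/a$. Since $|\varphi\varphi'|\le W_0/2$, it follows that $|W'|\le\eta'W$. Stirling's formula gives $W(0)=2/\pi+O(1/N)$, and hence $W_0(x)=2/\pi+O(1/a)$.

Now let $f(\beta)=k_F^{1/2}\varphi(x+\beta/k_F)$. It satisfies $f''=-(1+\varepsilon)f$, where
\[
|\varepsilon(\beta)|\le k_F^{-2}+2R\ell k_F^{-3}+\ell^2k_F^{-4}\le4\ell/a ,
\]
and $f(0)^2+f'(0)^2=2/\pi+O(1/a)$. By Duhamel's formula and Gronwall's inequality, $f$ and its first two derivatives agree with those of $\sqrt{2/\pi}\cos(\beta+\vartheta_0)$ up to $O(\ell^2/a)$, for some phase $\vartheta_0$. The Christoffel-Darboux formula can be written as
\begin{equation}
\frac1{k_F}K\Big(x+\frac{\beta}{k_F},x+\frac{\beta'}{k_F}\Big)
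=\frac{1}{2(\beta-\beta')}\int_{\beta'}^{\beta}\big[f'(t)f'(\beta')-f''(t)f(\beta')\big]dt-\frac{f(\beta)f(\beta')}{2k_F^2}.
\end{equation}
The integrand is $(2/\pi)\cos(t-\beta')+O(\ell^2/a)$, and $k_F^{-2}\le1/a$. This proves Eq.~(\ref{kernel}).

It remains to bound
\[
\Tr A(1-A)=\int_Idt\int_{I^c}K(t,t')^2dt'
\]
for an interval $I$ of bounded length inside $|t|\le(1-\delta)R$. The estimate for $W_0$ gives $|\phi_N|,|\phi_{N-1}|\le CN^{-1/4}$ on $|t|\le(1-\delta/2)R$. For $t'$ in this range, the Christoffel-Darboux formula gives $|K(t,t')|\le C/|t-t'|$. By the same formula and the normalization of $\phi_N$ and $\phi_{N-1}$, the remaining $t'$ contribute $O(N^{-1/2})$ to the inner integral. The inner integral is also at most $n(t)\le C\sqrt N$. It is therefore bounded by $C\min\{\sqrt N,1/{\rm dist}(t,\partial I)\}+O(N^{-1/2})$, and integration over $I$ gives $\Tr A(1-A)=O(\ln N)$.

\end{document}
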